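\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}

\title{Minimax estimation of polynomial functionals on sparsity classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of an arbitrary polynomial functional of a sparse vector $\theta\in\RR^d$ observed in Gaussian noise. We prove that every polynomial has a dense zone, and we find the exact minimax risk there. For each degree $k$ there is $c_k>0$ such that, when the effective sparsity exceeds $d^{1-c_k}$, the minimax risk equals the maximal variance of the unbiased estimator up to a factor $1-O(d^{-c_k})$, uniformly over all polynomials of degree $k$. For quadratic functionals we locate the boundary. The unbiased estimator is rate optimal for all of them as soon as the effective sparsity is at least $d^{2/3}$, and the exponent $2/3$ cannot be lowered. Most quadratic forms thus have a second elbow, beyond the known one at $\sqrt d$. Below $d^{2/3}$ a computational barrier appears. Under the planted clique conjecture, the worst-case ratio between the best risk attainable in polynomial time and the minimax risk for $s$-sparse vectors is $\min(s,d^2/s^3)$, up to a factor $d^{o(1)}$.
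\end{abstract}

\section{Introduction}

We observe
\begin{equation}\label{model}
y_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,
\end{equation}
where the $\xi_j$ are independent standard normal variables and $\sigma>0$ is known. The goal is to estimate $T(\theta)$ for a given polynomial $T$ on $\RR^d$. Its coefficients are arbitrary and may depend on $d$. Examples are quadratic forms $\theta^\top A\theta$ and, when $\theta$ is a matrix, traces of powers and weighted subgraph counts. The minimax risk on a class $\Theta$ is
$$
R^*_T(\Theta)=\inf_{\hat T}\sup_{\theta\in\Theta}\E_\theta\big(\hat T-T(\theta)\big)^2 .
$$
Let $B_0(s)$ be the set of vectors with at most $s\le d$ non-zero entries, and let $B_q(r)$ be the $\ell_q$-ball of radius $r$. We work with two families of classes, to which we attach an \emph{effective sparsity} $m$:
\begin{equation}\label{classes}
\begin{aligned}
\Theta&=\Theta(s,\kappa):=B_0(s)\cap B_2(\kappa), & m&=\min(s,\kappa^2/\sigma^2),\\
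\Theta&=B_q(r),\quad 0<q\le2, & m&=\min(d,(r/\sigma)^q).
\end{aligned}
\end{equation}

After earlier work of Cai and Low \cite{CL04,CL05}, the non-asymptotic minimax rates for $\sum\theta_i$ and $\sum\theta_i^2$ on sparsity classes were found by Collier, Comminges and Tsybakov \cite{CCT17}. Both rates have an elbow at $s=\sqrt d$. Below it one should threshold. Above it, in the \emph{dense zone}, sparsity does not help and the unbiased estimator is rate optimal. Xie and Huang \cite{XH} solved the problem for all linear functionals. Non-smooth and general additive functionals $\sum f(\theta_i)$ are treated in \cite{CL11,CCT20,CC,PW}, and a particular polynomial of two sequences in \cite{CT}. All these functionals are sums over disjoint small groups of coordinates, so that the lower bounds can use priors with essentially independent components. Non-additive functionals are studied in \cite{INK,Nem,KZ}. There the lower bounds concern either the first-order information bound or the worst functional in a smoothness class. We are not aware of earlier results giving the minimax rate under sparsity for an arbitrary given polynomial, even of degree two.

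In this paper we ask whether the dense zone is a general phenomenon, where it begins, and what can be achieved outside it. Theorem~\ref{th:poly} shows that every polynomial has a dense zone and gives the minimax risk there with its exact constant. Theorems~\ref{th:quad} and~\ref{th:random} show that, for quadratic functionals as a whole, this zone begins at $d^{2/3}$ and not at $\sqrt d$. Theorems~\ref{th:eff} and~\ref{th:hard} show that below $d^{2/3}$ the minimax rate is in general out of reach of polynomial-time algorithms, assuming the planted clique conjecture, and they determine the loss. In this range one quadratic form of $\theta$ can be computationally harder to estimate than $\theta$ itself. We do not find the boundary of the dense zone for degrees $k\ge3$.

The main tool is a path of priors along which the mean of every smooth function evolves according to a prescribed differential operator of order $k$ (Proposition~\ref{prop:flow}). For $k=1$ such a path is a translation, and for $k=2$ it is Gaussian interpolation. We construct it for all $k$, with control of the norm of the parameter.

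We write $\|\cdot\|$ for the Euclidean (Frobenius) norm of vectors, matrices and tensors, $\|\cdot\|_\op$ for the operator norm, and $\nabla^jf$ for the tensor of all partial derivatives of order $j$. The constants $c,C>0$ may change from line to line.

\section{Minimax estimation of polynomial functionals}

A polynomial $T$ of degree at most $k$ has the unbiased estimator
$$
\hat U=\sum_{j\ge0}\frac{(-\sigma^2/2)^j}{j!}\,(\Delta^jT)(y),
$$
where $\Delta$ is the Laplacian. Its variance is Bhattacharyya's bound \cite{Bha},
$$
V_T(\theta)=\sum_{j=1}^k\frac{\sigma^{2j}}{j!}\|\nabla^jT(\theta)\|^2 .
$$
Set $V_T^*(\Theta)=\max_{\theta\in\Theta}V_T(\theta)$. The next theorem shows that neither the constraint on $\theta$ nor the freedom to use biased estimators can improve on this quantity.

\begin{theorem}\label{th:poly}
For every integer $k\ge1$ there exists $c_k>0$ with the following property. Let $\Theta$ be one of the classes \eqref{classes} and assume that $m\ge d^{1-c_k}$. Then, for every polynomial $T$ of degree at most $k$,
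\begin{equation}\label{eq:poly}
(1-Cd^{-c_k})\,V_T^*(\Theta)\le R_T^*(\Theta)\le V_T^*(\Theta),
\end{equation}
where $C$ depends only on $k$, and on $q$ in the case of $B_q(r)$.
\end{theorem}

The upper bound is attained by $\hat U$. The lower bound is proved in Section~\ref{sec:lower}.

The theorem applies when only a fraction $d^{-c_k}$ of the entries is non-zero and the energy of the signal is a fraction $d^{-c_k}$ of the energy of the noise. It is not a first-order statement. To see this, let $k\ge2$ and $T(\theta)=\la A,\theta^{\otimes k}\ra$, where $A$ is a symmetric tensor of random signs as in Lemma~\ref{lem:signs}, and take $\kappa^2=\sigma^2s$. By that lemma, the Cram\'er--Rao term $j=1$ of $V_T$ is at most $C\sigma^{2k}s^{k-1}d\log d$ with high probability. The term $j=k$ is of order $\sigma^{2k}d^k$.

In the same example the zero estimator has risk at most $C\sigma^{2k}s^{k+1}\log d$. Hence necessarily
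$$
c_k\le 1/(k+1).
$$
Our proof gives a much smaller value, $c_k\ge(Ck)^{-k}$. We conjecture that the dense zone begins at $d^{k/(k+1)}$, up to a factor $d^{o(1)}$. This is the exponent suggested by the Bohnenblust--Hille inequality \cite{BH}. At the level of rates, the conjecture follows from \cite{XH} for $k=1$, and it is proved in the next section for $k=2$ and the classes $\Theta(s,\kappa)$.

Applying Theorem~\ref{th:poly} to a shifted polynomial and using the triangle inequality gives a local minimax bound of any order, valid for each individual functional.

\begin{corollary}
Let $\Theta$ be as in Theorem~\ref{th:poly}. For any functional $T$, any $\theta_0\in\RR^d$ and any polynomial $P$ of degree at most $k$,
$$
R_T^*(\theta_0+\Theta)^{1/2}\ge(1-Cd^{-c_k})\,V_P(\theta_0)^{1/2}-\sup_{\theta_0+\Theta}|T-P| .
$$
\end{corollary}

\section{Minimax estimation of quadratic functionals}

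Let $T(\theta)=\theta^\top A\theta+\la a,\theta\ra$ with $A$ symmetric, and let $\Theta=\Theta(s,\kappa)$. Then
$$
V_T^*(\Theta)=\sigma^2G^2+2\sigma^4\|A\|^2,\qquad G=\max_{\theta\in\Theta}\|\nabla T(\theta)\| .
$$
The following lower bound holds at every sparsity level $m\ge4$.

\begin{theorem}\label{th:quad}
There is an absolute constant $c>0$ such that, for all $A$ and $a$, and all $m\ge4$,
\begin{equation}\label{eq:quad}
R_T^*(\Theta)\ge c\Big\{\sigma^2G^2\min\Big(1,\frac{m^2}{d}\Big)+\sigma^4\|A\|^2\min\Big(1,\frac{m^3}{d^2}\Big)\Big\}.
\end{equation}
In particular, if also $m\ge d^{2/3}$, then the minimax rate is $\sigma^2G^2+\sigma^4\|A\|^2$ and $\hat U$ attains it.
\end{theorem}

For most sign matrices, \eqref{eq:quad} is sharp up to logarithms. Define
$$
\psi_\sigma(s,d,\kappa)=
\begin{cases}
\sigma^2\kappa^2s^2&\text{if } s\le\sqrt d,\\
\sigma^2\kappa^2d+\sigma^4s^3&\text{if } \sqrt d<s<d^{2/3},\\
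\sigma^2\kappa^2d+\sigma^4d^2&\text{if } s\ge d^{2/3}.
\end{cases}
$$

\begin{theorem}\label{th:random}
Let $A$ be symmetric with zero diagonal and independent random signs above the diagonal, and let $T(\theta)=\theta^\top A\theta$. With probability at least $1-1/d$, for all $s\ge4$ and $\kappa^2\ge\sigma^2s$,
$$
c\,\psi_\sigma(s,d,\kappa)\le R_T^*(\Theta(s,\kappa))\le C\,\psi_\sigma(s,d,\kappa)\log^3d,
$$
where $c,C$ are absolute constants.
\end{theorem}

The proofs are given in Sections~\ref{sec:lower} and~\ref{sec:upper}. For $\kappa^2=\sigma^2s$ the rate is $\sigma^4\min(s^3,d^2)$ up to logarithms, so the exponent $2/3$ in Theorem~\ref{th:quad} cannot be lowered. The middle zone has no counterpart for $\sum\theta_i^2$. Our lower bound in this zone compares two priors under which the presence of a signal is easily detected. What they hide is the sign of the dependence between two halves of $\theta$.

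\section{Estimation in polynomial time}

We keep the setting of the previous section. Let $\hat\theta$ be obtained from $y$ by keeping the $s$ entries largest in absolute value and setting the others to zero. Define
$$
\Pi(s,d)=\min\big(s,\,1+d^2/s^3\big),\qquad
\tilde T=\begin{cases}T(\hat\theta)&\text{if } s\le\sqrt d,\\ \hat U&\text{if } s>\sqrt d.\end{cases}
$$

\begin{theorem}\label{th:eff}
There is an absolute constant $C$ such that, for all $A$ and $a$, all $s\ge4$ and all $\kappa^2\ge\sigma^2s$,
$$
\sup_{\theta\in\Theta}\E_\theta\big(\tilde T-T(\theta)\big)^2\le C\,\Pi(s,d)\,(\log d)^2\,R_T^*(\Theta).
$$
\end{theorem}

We next show that the factor $\Pi(s,d)$ is unavoidable. Here an estimator is a randomized algorithm that takes $A$ as input and may read polynomially many binary digits of $y$. In the planted clique model, one draws an Erd\H{o}s--R\'enyi graph on $N$ vertices with edge probability $1/2$ and adds all the edges inside a uniformly chosen set of $\ell$ vertices. We use the following assumption, which is implied by the usual testing form of the conjecture, cf.~\cite{BR,BBH}.

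\medskip
\noindent(PC) \emph{If $N^\gamma\le\ell\le N^{1/2-\gamma}$ for some fixed $\gamma>0$, then no randomized polynomial-time algorithm recovers the planted set with probability tending to one.}

\begin{theorem}\label{th:hard}
Assume {\rm(PC)}. Fix $\beta\in(0,2/3)$ and $\delta\in(0,1)$. Let $s=\lfloor d^\beta\rfloor$, $\sigma=1$ and $\Theta=\Theta(s,\sqrt s)$. There is no polynomial-time estimator $\hat T$ such that, for all large $d$ and all symmetric $A$ with zero diagonal and off-diagonal entries $\pm1$, the functional $T(\theta)=\theta^\top A\theta$ satisfies
\begin{equation}\label{eq:hard}
\sup_{\theta\in\Theta}\E_\theta\big(\hat T-T(\theta)\big)^2\le d^{-\delta}\,\Pi(s,d)\,R_T^*(\Theta).
\end{equation}
\end{theorem}

Theorem~\ref{th:eff} is proved in Section~\ref{sec:upper} and Theorem~\ref{th:hard} in Section~\ref{sec:lower}. The price of polynomial time is largest at $s=\sqrt d$, where it equals $\sqrt d$, and it disappears at $s=d^{2/3}$. The obstruction concerns algorithms that have to work for every $A$. It says nothing about a particular structured matrix.

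\section{Proofs of the lower bounds}\label{sec:lower}

By rescaling, we take $\sigma=1$ in all the proofs.

\subsection{General tools}

For a smooth function $f$ put
$$
[f]_\theta^2=\sum_{j\ge1}\frac{\|\nabla^jf(\theta)\|^2}{j!}.
$$
If $\hat T$ is bounded or is a polynomial, then $h(\theta)=\E_\theta\hat T$ is entire. Parseval's identity for Hermite polynomials gives
\begin{equation}\label{parseval}
[h]_\theta^2=\mathrm{Var}_\theta(\hat T).
\end{equation}

Let $K=K_1+\dots+K_M$ be a formal sum of tensors $K_j\in(\RR^d)^{\otimes j}$. We say that $K$ has order at most $M$, and we write
$$
\|K\|=\sum_j\|K_j\|,\qquad K(\nabla)f=\sum_j\la K_j,\nabla^jf\ra .
$$
Then $(K\otimes K')(\nabla)=K(\nabla)K'(\nabla)$ and $\|K\otimes K'\|\le\|K\|\|K'\|$. Permuting the indices of a component of $K$ does not change $K(\nabla)$. Let $C_b^\infty$ be the set of bounded smooth functions all of whose derivatives are bounded.

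A \emph{flow} is a jointly measurable family of random pairs $(X_t,K_t)$, $t\in[-1,1]$, with $X_t\in\RR^d$, $K_t$ of bounded order and $\sup_t\E\|K_t\|<\infty$, such that
\begin{equation}\label{flow}
\E f(X_{t'})-\E f(X_t)=\int_t^{t'}\E\big[K_\tau(\nabla)f(X_\tau)\big]\,d\tau
\end{equation}
for all $f\in C_b^\infty$ and $t<t'$. We extend a flow to $t\in\RR$ by setting $X_t=X_{\pm1}$ and $K_t=0$ for $\pm t>1$. This preserves \eqref{flow}.

\begin{lemma}\label{lem:calc}
Let $(X_t,K_t)$ and $(X'_t,K'_t)$ be independent flows.

{\rm(i)} The pair $(X_t+X_t',\,K_t+K_t')$ is a flow.

{\rm(ii)} Let $(\alpha_t,\beta_t)$ be independent of both flows and centered normal, with variances $2\gamma^2$ and covariance $\gamma^2t$. Then $(X_{\alpha_t}+X'_{\beta_t},\ \gamma^2K_{\alpha_t}\otimes K'_{\beta_t})$ is a flow.
\end{lemma}

The lemmas are proved in the Appendix. The key fact is that every tensor is nearly the generator of a flow that stays close to the origin in most coordinates.

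\begin{proposition}\label{prop:flow}
Let $k\ge1$, $a_k=(32k)^{k-1}$ and $0<\eps\le1/2$. Let $S\in(\RR^d)^{\otimes k}$ satisfy $\|S\|\le1/\eps$. Then there exist a flow with $K_t$ of order at most $2^k$, and a vector $w\in[0,\infty)^d$ with $\|w\|\le\eps^{-a_k}$, such that for all $|t|\le1$, $p\ge1$ and $i\le d$,
\begin{equation}\label{flowbounds}
\big(\E\|K_t-S\|^p\big)^{1/p}\le C_p\,\eps,\qquad \big(\E|X_{t,i}|^p\big)^{1/p}\le C_p(\eps+w_i).
\end{equation}
The constants $C_p$ depend only on $p$ and $k$.
\end{proposition}

We need two ways of making a vector sparse. The first one replaces derivatives by differences. Fix $0<b\le1$ and $H\subseteq\{1,\dots,d\}$. Define
$$
D_if=\partial_if\quad(i\in H),\qquad D_if(u)=\frac{f(u+be_i)-f(u-be_i)}{2b}\quad(i\notin H),
$$
where $(e_i)$ is the standard basis. Let $D^jf$ be the tensor with entries $D_{i_1}\cdots D_{i_j}f$.

\begin{lemma}\label{lem:diff}
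If $f$ is entire, then $\|D^jf(u)-\nabla^jf(u)\|\le C_j\,b\,[f]_u$ for all $j\ge1$, where $C_j$ depends only on $j$.
\end{lemma}

The second one is unbiased rounding. For $x\in\RR^d$, let $\bar x$ be the random vector with independent entries $\bar x_i\in\{\lfloor x_i\rfloor,\lfloor x_i\rfloor+1\}$ and mean $x$. Then $\bar x_ix_i\ge0$ and $\mathrm{Var}(\bar x_i)\le\min(1/4,|x_i|)$. Let $p_x$ be the density of $\bar x+\xi$, and let $\chi^2(p',p)=\int(p'-p)^2/p$. For an integer $n\ge1$ put
$$
Z(n)=\{u\in\ZZ^d:\|u\|^2\le n\}\subseteq B_0(n)\cap B_2(\sqrt n).
$$

\begin{lemma}\label{lem:round}
If $\|x'-x\|\le1$, then $\chi^2(p_{x'},p_x)\le C\|x'-x\|^2$, where $C$ is an absolute constant.
\end{lemma}

The next lemma is a weak form of the lower bound of \cite{XH}. Priors of this type also appear in \cite{CMS}.

\begin{lemma}\label{lem:lin}
Let $w\in\RR^d$. Suppose that an estimator of $\la w,u\ra$ has risk at most $R$ at every $u\in Z(n)$ with $u_i\in\{0,\mathrm{sign}\,w_i\}$ for all $i$. Then $R\ge c\min(1,n^2/d)\|w\|^2$, where $c>0$ is an absolute constant.
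\end{lemma}

\subsection{Proof of Proposition~\ref{prop:flow}}

We argue by induction on $k$. For $k=1$, take $X_t=tS$, $K_t=S$ and $w_i=|S_i|$. Let $k\ge2$. We use the fact that, on polynomials of a given degree in Gaussian variables, all the $L^p$ norms with $1\le p<\infty$ are equivalent, with constants that do not depend on the number of variables \cite{Jan}.

\smallskip
\emph{Step 1: decomposition.} The idea of splitting a polynomial into a regular part and products of lower degree comes from \cite{Kane,DS}. We need only a simple version. A \emph{flattening} of a tensor is the matrix whose rows are indexed by a non-empty proper subset of its $k$ indices and whose columns are indexed by the others. Set $\mu=\eps^{4k+1}$. As long as some flattening has a singular value larger than $\mu$, subtract the corresponding rank-one term. Each subtraction lowers the squared norm by more than $\mu^2$. We obtain
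$$
S=S_0+\sum_{n=1}^{r}P_n\otimes Q_n,\qquad r\le\eps^{-2}\mu^{-2}=\eps^{-8k-4},
$$
up to a permutation of the indices in each term. Here $P_n$ and $Q_n$ have orders in $\{1,\dots,k-1\}$, the norms of $S_0,P_n,Q_n$ are at most $1/\eps$, and all flattenings of $S_0$ have operator norm at most $\mu$.

\smallskip
\emph{Step 2: the regular part.} Let $g_2,\dots,g_k$ be independent standard normal vectors in $\RR^d$. Let $W\in\RR^d$ be the contraction of the last $k-1$ indices of $S_0$ with $g_2,\dots,g_k$, and put
$$
X_t=\eps(g_2+\dots+g_k)+t\eps^{1-k}W .
$$
The second bound in \eqref{flowbounds} holds with $w_i=\eps^{1-k}\|S_0(e_i,\cdot)\|$, and $\|w\|\le\eps^{-k}$.

For a non-empty $I\subseteq\{2,\dots,k\}$, let $W_I$ be the $d\times d^{|I|}$ matrix obtained by contracting $S_0$ only with the $g_l$, $l\notin I$. The mixed derivative of $X_t$ with respect to $(g_l)_{l\in I}$ is the matrix
$$
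J_I=\begin{cases}\eps\,\mathrm{Id}+t\eps^{1-k}W_I&\text{if }|I|=1,\\ t\eps^{1-k}W_I&\text{if }|I|\ge2.\end{cases}
$$
We have $\frac d{dt}\E f(X_t)=\eps^{1-k}\E\la W,\nabla f(X_t)\ra$. Integrate by parts once in each of $g_2,\dots,g_k$ and apply the chain rule. This gives \eqref{flow} with
$$
K_t=\eps^{1-k}\sum_{\pi}\Big(\mathrm{Id}\otimes\bigotimes_{I\in\pi}J_I\Big)S_0 ,
$$
where the sum is over the partitions $\pi$ of $\{2,\dots,k\}$. Expand the products. The term in which every factor is $\eps\,\mathrm{Id}$ equals $S_0$. Every other term contains a factor $t\eps^{1-k}W_I$. Therefore
\begin{equation}\label{Kerr}
\|K_t-S_0\|\le C\eps^{-k}\zeta(1+\zeta)^k,\qquad \zeta=\eps^{1-k}\max_I\|W_I\|_\op .
\end{equation}

To bound $\zeta$, we use $\|W_I\|_\op^4\le\mathrm{tr}\,[(W_IW_I^\top)^2]$ and a contraction estimate of the kind used in \cite{NP}. By Wick's formula, the mean of this trace is a sum of at most $3^k$ complete contractions of four copies of $S_0$. In each of them the first index is paired as $(12)(34)$, the indices in $I$ are paired as $(23)(41)$, and each remaining index is paired in one of the three possible ways. The indices paired as $(12)(34)$ thus form a non-empty proper subset. Let $\mathsf M$ be the corresponding flattening. Contracting copies $1$ and $2$ gives $\mathsf M^\top\mathsf M$, whose Frobenius norm is at most $\mu/\eps$, and the same holds for copies $3$ and $4$. The complete contraction is the scalar product of these two tensors after a permutation of indices. Hence
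$$
\E\,\mathrm{tr}\,[(W_IW_I^\top)^2]\le3^k(\mu/\eps)^2=3^k\eps^{8k}.
$$
The trace is a non-negative polynomial of degree at most $4k$, so $(\E\zeta^p)^{1/p}\le C_p\eps^{k+1}$. Together with \eqref{Kerr}, this yields $(\E\|K_t-S_0\|^p)^{1/p}\le C_p\eps$.

\smallskip
\emph{Step 3: the products.} Set $\gamma=\eps^{8k+5}$, so that $r\gamma\le\eps$. Fix one term $P\otimes Q$. Since $\|P/\gamma\|$ and $\|Q/\gamma\|$ are at most $\gamma^{-2}$, the induction hypothesis applies with $\gamma^2$ in place of $\eps$. It gives independent flows $(X,K)$ for $P/\gamma$ and $(X',K')$ for $Q/\gamma$, with vectors $w,w'$ of norm at most $\gamma^{-2a_{k-1}}$. Combine them by Lemma~\ref{lem:calc}(ii). Since $\PP(|\alpha_t|>1)\le2e^{-1/(4\gamma^2)}$,
$$
\big(\E\|\gamma K_{\alpha_t}-P\|^p\big)^{1/p}\le C_p\gamma^3+\eps^{-1}\PP(|\alpha_t|>1)^{1/p}\le C_p\gamma^3 ,
$$
and similarly for $Q$. By H\"older's inequality,
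$$
\big(\E\|\gamma^2K_{\alpha_t}\otimes K'_{\beta_t}-P\otimes Q\|^p\big)^{1/p}\le C_p\gamma^3/\eps\le C_p\gamma .
$$
The new flow has order at most $2^k$, and its $i$th coordinate has $L^p$ norm at most $C_p(\gamma+w_i+w_i')$. We permute the indices of its component of order $k$ as required in Step~1.

Finally, add independent copies of these $r$ flows to the flow of Step~2, using Lemma~\ref{lem:calc}(i). Since $r\gamma\le\eps$, both bounds in \eqref{flowbounds} hold, with a vector $w$ of norm at most $\eps^{-k}+2r\gamma^{-2a_{k-1}}\le\eps^{-32ka_{k-1}}\le\eps^{-a_k}$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{th:poly}}

Write $a=a_k$ and set
$$
\eps=d^{-1/(8a+8)},\qquad \eta=\eps^{1/24},\qquad b=\eta^6,\qquad c_k=\frac1{192(a+1)} .
$$
Then $\eta=d^{-c_k}$ and $m\ge\eta d$. We may assume that $d$ is large, by increasing $C$ in \eqref{eq:poly}, and that $V_T^*(\Theta)=1$. A quantity is called \emph{negligible} if it is at most $C_pd^{-p}$ in absolute value for every $p$. Define
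$$
\Phi(\theta)=\Big(\frac{\nabla^jT(\theta)}{\sqrt{j!}}\Big)_{1\le j\le k},\qquad
\mathcal U=\{u:\ \|u\|_0\le\eta^4m,\ \|u\|^2\le\eta^4m\}.
$$
We regard $\Phi$ as a polynomial map into a Euclidean space. Then $\|\Phi\|^2=V_T\le1$ on $\Theta$, with equality at some $\theta^*\in\Theta$. We use Markov's inequality for polynomials: if $P$ has degree at most $n$ and $|P|\le1$ on an interval of length $L$, then $|P'|\le2n^2/L$ on that interval.

\smallskip
\emph{Step 1: choice of a center.} We claim that there is $\theta_0$ such that
\begin{equation}\label{center}
\|\Phi(\theta_0)\|\ge1-C\eta,\qquad \theta_0+zu\in\Theta\quad\text{for all }u\in\mathcal U,\ |z|\le1/\eta .
\end{equation}
Let $\Theta=\Theta(s,\kappa)$. For $z\in[0,1]$, obtain $\theta^{(z)}\in\Theta$ from $z\theta^*$ by keeping each entry independently with probability $z$. The function $z\mapsto\E\la\Phi(\theta^{(z)}),\Phi(\theta^*)\ra$ is a polynomial of degree at most $2k$. It is bounded by $1$ on $[0,1]$ and equals $1$ at $z=1$. Hence it is at least $1-C\eta$ at $z=1-2\eta$. For this $z$, Hoeffding's inequality gives
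$$
\PP\big(\|\theta^{(z)}\|_0>(1-\eta)s\big)\le e^{-2\eta^2s}\le\eta .
$$
So some realization $\theta_0$ has $\|\Phi(\theta_0)\|\ge1-C\eta$, $\|\theta_0\|_0\le(1-\eta)s$ and $\|\theta_0\|\le(1-\eta)\kappa$. This implies \eqref{center}.

If $\Theta=B_q(r)$, take $\theta_0=(1-\eta)\theta^*$. The first part of \eqref{center} again follows from Markov's inequality. For $u\in\mathcal U$, H\"older's inequality gives $\|u/\eta\|_q^q\le\eta^{4-q}r^q$. The second part then follows from the triangle inequality for $\|\cdot\|_q$ if $q\ge1$, and for $\|\cdot\|_q^q$ if $\eta\le q<1$.

By \eqref{center} and Markov's inequality on $[-1/\eta,1/\eta]$, we have $\|\Phi(\theta_0+u)-\Phi(\theta_0)\|\le k^2\eta$ for $u\in\mathcal U$. From now on we translate so that $\theta_0=0$ and $T(0)=0$, and we use only the parameters in $\mathcal U$.

\smallskip
\emph{Step 2: the bias of a good estimator.} Let $\hat T$ have maximal risk $R\le1$ on $\mathcal U$. We must show that $\sqrt R\ge1-C\eta$. Taylor's formula gives $|T(u)|\le k(1+\|u\|)^k$. We may therefore truncate $\hat T$ at the level $k(1+\sqrt d)^k$ without increasing its risk on $\mathcal U$. Put $h(u)=\E_u\hat T$ and $F=T-h$. By \eqref{parseval}, $F$ and its derivatives of any fixed order have norm at most $Cd^k(1+\|u\|)^k$ on $\RR^d$, and
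\begin{equation}\label{Fbounds}
|F(u)|\le1,\qquad [h]_u\le\sqrt R,\qquad [F]_u\le2\qquad(u\in\mathcal U).
\end{equation}
Let $S=S_1+\dots+S_k$ with $S_j=\nabla^jT(0)/(\eta\,j!)$. Then $\|S_j\|\le1/\eta$. For $u\in\mathcal U$ we have $S(\nabla)T(u)=\eta^{-1}\la\Phi(0),\Phi(u)\ra$ and $S(\nabla)h(u)\le\eta^{-1}[h]_u$. Hence
\begin{equation}\label{drift}
S(\nabla)F(u)\ge\eta^{-1}\big(1-C\eta-\sqrt R\big)\qquad(u\in\mathcal U).
\end{equation}
We will show that the bounded function $F$ cannot satisfy \eqref{drift} with a large right-hand side. Apply Proposition~\ref{prop:flow} to each $S_j$ and add the resulting flows. This gives a flow $(X_t,K_t)$ of order at most $2^k$ that satisfies \eqref{flowbounds} with $\|w\|\le k\eps^{-a}$.

\smallskip
\emph{Step 3: making the flow sparse.} Let $H=\{i:w_i>\eps\}$, so that $|H|\le k^2\eps^{-2a-2}$. Consider the open box
$$
\mathcal O=\{x:\ |x_i|<b^2\text{ for }i\notin H,\quad |x_i|<\eps^{-a-1}\text{ for }i\in H\}.
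$$
Since $b^2=\sqrt\eps$, \eqref{flowbounds} gives $\PP(X_t\notin\frac12\mathcal O)\le C_pd\,\eps^{p/2}$ for every $p$. This probability is therefore negligible.

For $x\in\mathcal O$ define a random vector $u(x)$ by
$$
u_i=x_i\quad(i\in H),\qquad u_i=b\,(N_i^+-N_i^-)\quad(i\notin H),
$$
where the $N_i^\pm$ are independent Poisson variables with means $(b^2\pm x_i)/(2b)$. Each sum $N_i^++N_i^-$ is Poisson with mean $b$. Outside an event of negligible probability, all these sums are at most $1/b$ and their total is at most $2db$. The entries outside $H$ then contribute at most $2db$ to each of $\|u\|_0$ and $\|u\|^2$. The entries in $H$ contribute at most $k^2\eps^{-4a-4}=k^2\sqrt d\le db$. As $3db\le\eta^5d\le\eta^4m$, the probability that $u(x)\notin\mathcal U$ is negligible, uniformly in $x\in\mathcal O$. Also $\E\|u(x)\|^{2k}\le Cd^k$.

The function $\tilde F(x)=\E F(u(x))$ is smooth on $\mathcal O$. Differentiation with respect to the Poisson means gives
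$$
\nabla^j\tilde F(x)=\E\,D^jF(u(x)).
$$
By the Cauchy--Schwarz inequality and the growth bound on $F$, the event $u(x)\notin\mathcal U$ contributes a negligible amount to these expectations. Lemma~\ref{lem:diff}, \eqref{Fbounds}, \eqref{drift} and $b\le\eta$ now show that, on $\mathcal O$,
\begin{equation}\label{tilde}
|\tilde F|\le2,\qquad \max_{1\le j\le2^k}\|\nabla^j\tilde F\|\le C,\qquad S(\nabla)\tilde F\ge\eta^{-1}\big(1-C\eta-\sqrt R\big).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $\chi$ be a product of rescaled copies of a fixed smooth cutoff function, with values in $[0,1]$, equal to $1$ on $\frac12\mathcal O$ and compactly supported in $\mathcal O$. Then $f=\chi\tilde F$ belongs to $C_b^\infty$, and its derivatives of order at most $2^k$ have norm at most $d^C$. Apply \eqref{flow} to $f$. The event $X_t\notin\frac12\mathcal O$ contributes a negligible amount. By \eqref{flowbounds} and \eqref{tilde},
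$$
4\ge\E f(X_1)-\E f(X_{-1})\ge2\eta^{-1}\big(1-C\eta-\sqrt R\big)-C\eps .
$$
Thus $\sqrt R\ge1-C\eta$. \qed

\subsection{A lower bound for bilinear forms}

\begin{proposition}\label{prop:bil}
There are absolute constants $c>0$ and $L\ge1$ with the following property. Let $L\sqrt d\le n\le d^{2/3}$. Let $M$ be a matrix with at most $d$ rows and at most $d$ columns $M_j$, such that $\|M\|=1$ and $\|M_j\|^2\le1/n$ for all $j$. Suppose that we observe $Y=u+\xi$ and $Y'=v+\xi'$, with independent standard normal noise. Then every estimator of $u^\top Mv$ has maximal risk at least $cn^3/d^2$ over the integer vectors $u,v$ with $\|u\|^2\le n$ and $\|v\|^2\le n$.
\end{proposition}

\begin{proof}
Let $\alpha\le1/2$ be a small absolute constant, and put $L=2/\sqrt\alpha$ and $\rho=\alpha n/d$. Then $n\rho\ge4$. Let the $v_j$ be independent, equal to $1$ and to $-1$ with probability $\rho/2$ each, and zero otherwise. Set
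$$
w=Mv,\qquad x=\sqrt n\,w,\qquad u=\bar x .
$$
We compare the prior given by $(u,v)$ with the prior given by $(u,-v)$. Denote the corresponding laws of $(Y,Y')$ by $\mathbb P_+$ and $\mathbb P_-$.

\emph{The constraints.} We have $\E\|v\|^2\le\alpha n$ and
$$
\E\|u\|^2\le\E\|x\|^2+\sqrt d\,\E\|x\|\le n\rho+\sqrt{dn\rho}\le2\sqrt\alpha\,n .
$$
So the constraints on $u$ and $v$ fail with probability at most $3\sqrt\alpha$.

\emph{Separation.} The functional equals $\la u,w\ra\ge0$ under the first prior and $-\la u,w\ra\le0$ under the second one. We have $\E\|w\|^2=\rho$ and
$$
\E\|w\|^4\le3\rho^2+\rho\sum_j\|M_j\|^4\le3\rho^2+\rho/n\le4\rho^2 .
$$
The Paley--Zygmund inequality gives $\PP(\|w\|^2\ge\rho/2)\ge1/16$. Given $v$, the variable $\la u,w\ra$ has mean $\sqrt n\|w\|^2$ and variance at most $\|w\|^2/4$. If $\|w\|^2\ge\rho/2$, it therefore falls below half of its mean with probability at most $2/(n\rho)\le1/2$. Hence
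$$
\PP\big(\la u,w\ra\ge\lambda\big)\ge1/32,\qquad \lambda:=\sqrt n\,\rho/4=\alpha n^{3/2}/(4d).
$$

\emph{Information.} We bound the mutual information of $Y$ and $Y'$ under $\mathbb P_+$ by a strong data processing argument. Let $v_{-j}=(v_l)_{l\ne j}$. The pairs $(v_j,Y'_j)$ are independent, so the chain rule gives
$$
I(Y;Y')\le\sum_jI\big(Y'_j;\,Y,v_{-j},(Y'_l)_{l<j}\big)=\sum_jI(Y'_j;Y\mid v_{-j}).
$$
Fix $j$ and $v_{-j}$. Let $q_z$ and $\varphi_z$ be the densities of $Y$ and of $Y_j'$ given $v_j=z$. Changing $v_j$ from $0$ to $\pm1$ moves $x$ by a distance $\sqrt n\|M_j\|\le1$. By Lemma~\ref{lem:round}, $\chi^2(q_{\pm1},q_0)\le Cn\|M_j\|^2$. Also $\chi^2(\varphi_{\pm1},\varphi_0)=e-1$. The joint density of $(Y,Y_j')$ minus the product of its marginals is
$$
\E\big[(q_{v_j}-q_0)\otimes(\varphi_{v_j}-\varphi_0)\big]-\E[q_{v_j}-q_0]\otimes\E[\varphi_{v_j}-\varphi_0].
$$
Its norm in $L^2$ with weight $1/(q_0\otimes\varphi_0)$ is at most $C\rho\sqrt n\|M_j\|$. The product of the marginals is at least $q_0\otimes\varphi_0/4$. Bounding the Kullback--Leibler divergence by the chi-square divergence and summing over $j$, we get
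$$
I(Y;Y')\le C\rho^2n=C\alpha^2n^3/d^2\le C\alpha^2 .
$$
The law of $Y'$ is symmetric, so $\mathbb P_+$ and $\mathbb P_-$ have the same marginals and the same mutual information. By Pinsker's inequality, their total variation distance is at most $C\alpha$.

If $\hat T$ has maximal risk $R$, then Chebyshev's inequality gives
$$
\mathbb P_+(\hat T\ge\lambda/2)\ge\frac1{32}-3\sqrt\alpha-\frac{4R}{\lambda^2},\qquad
\mathbb P_-(\hat T\ge\lambda/2)\le3\sqrt\alpha+\frac{4R}{\lambda^2}.
$$
For $\alpha$ small enough, this forces $8R/\lambda^2\ge1/64$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:quad}}

Let $\hat T$ have maximal risk $R$ on $\Theta$, and put $n=\lfloor\min(m/4,d^{2/3})\rfloor\ge1$. It is enough to prove the two inequalities
\begin{equation}\label{two}
R\ge c\min(1,n^2/d)\,G^2,\qquad R\ge c\,(n^3/d^2)\,\|A\|^2 .
\end{equation}

Let $\Theta'=\Theta(\lceil s/2\rceil,\kappa/2)$. If $\theta_0\in\Theta'$, then $\theta_0+Z(n)\subseteq\Theta$. The statistic $\{\hat T(\theta_0+y)-\hat T(\theta_0-y)\}/2$ estimates $\la\nabla T(\theta_0),u\ra$ with risk at most $R$ when $y$ has mean $u\in Z(n)$. By Lemma~\ref{lem:lin},
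$$
R\ge c\min(1,n^2/d)\|\nabla T(\theta_0)\|^2 .
$$
Every $\theta\in\Theta$ can be written as $2\theta'+2\theta''$ with $\theta',\theta''\in\Theta'$, and then
\begin{equation}\label{affine}
\nabla T(\theta)=2\nabla T(\theta')+2\nabla T(\theta'')-3\nabla T(0).
\end{equation}
This proves the first inequality in \eqref{two}. For the second one we distinguish three cases. Let $\Lambda$ be the sum of the squared norms of the $n$ largest columns of $A$, so that $\Lambda\ge(n/d)\|A\|^2$.

\emph{Case $n\le L\sqrt d$ or $\Lambda\ge\|A\|^2/16$.} Averaging over random signs shows that $\|Av\|^2\ge\Lambda$ for some $v\in Z(n)$. Since $4Av=\nabla T(v)-\nabla T(-v)$, we have $G^2\ge4\Lambda$. The second inequality in \eqref{two} then follows from the first.

\emph{Case $\sum_iA_{ii}^2\ge\|A\|^2/2$.} Average $\hat T$ over all sign changes of the coordinates of $y$. This gives an estimator of $\sum_iA_{ii}u_i$ with risk at most $R$ on $Z(n)\cap\{0,1\}^d$. Apply Lemma~\ref{lem:lin} to the positive part of the diagonal and, after changing the sign of the estimator, to its negative part. We obtain $R\ge c\min(1,n^2/d)\|A\|^2$, which is more than needed.

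\emph{Remaining case.} A random partition shows that there are disjoint index sets $I_1,I_2$ such that the block $A_{I_1I_2}$ has squared norm at least $\|A\|^2/8$. Remove from $I_2$ the indices of the $n$ largest columns of $A$, and call the remaining block $M$. Then
$$
\|M\|^2\ge\|A\|^2/16,\qquad \|M_j\|^2\le\Lambda/n\le\|M\|^2/n .
$$
Let $\theta=u+v$ with $u,v\in Z(n)$ supported on $I_1$ and $I_2$ respectively. For $z_1,z_2\in\{-1,1\}$, let $y^{z_1z_2}$ be $y$ with its entries in $I_1$ multiplied by $z_1$ and its entries in $I_2$ multiplied by $z_2$. The mean of $y^{z_1z_2}$ belongs to $\Theta$. Hence $\frac18\sum z_1z_2\hat T(y^{z_1z_2})$ estimates $u^\top Mv$ with risk at most $R$. Proposition~\ref{prop:bil}, applied to $M/\|M\|$, completes the proof. \qed

\subsection{Proof of the lower bound in Theorem~\ref{th:random}}

Here $m=s$, $\|A\|^2=d(d-1)$ and $G^2\ge\|2\kappa Ae_1\|^2=4\kappa^2(d-1)$. The bound follows from Theorem~\ref{th:quad}, and it holds for every choice of the signs. \qed

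\subsection{Proof of Theorem~\ref{th:hard}}

Suppose that $\hat T$ satisfies \eqref{eq:hard}. Let $N=d+1$ and $\ell=\min(s,\lfloor d^{1/2-\delta/8}\rfloor)$. Then
\begin{equation}\label{ell}
s^3\,\Pi(s,d)\le Cd^{\delta/2}\ell^4 .
\end{equation}
We show how to recover a planted clique $\mathcal K$ of size $\ell$ in a graph on $N$ vertices. For a vertex $v$, let $A$ be the $\pm1$ adjacency matrix of the graph with $v$ deleted, with zero diagonal. Write $A=A_0+A_1$, where $A_0$ is the same matrix before planting.

\emph{The minimax risk is small.} Let $\mathcal E_v$ be the event that $|e^\top A_0e|\le C\sqrt{s\log d}$ for all unit vectors $e\in B_0(s)$. By Lemma~\ref{lem:signs}, applied to the whole graph before planting, all the events $\mathcal E_v$ hold simultaneously with probability at least $1-1/N$. We also have $\|A_1\|\le2s$. Estimate $T(\theta)$ by the unbiased estimator of $\theta^\top A_1\theta$. On $\Theta$ its variance is at most $(4s+2)\|A_1\|^2\le Cs^3$. On $\mathcal E_v$ its squared bias is at most $Cs^3\log d$. Thus $R_T^*(\Theta)\le Cs^3\log d$. By \eqref{eq:hard} and \eqref{ell}, on $\mathcal E_v$,
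\begin{equation}\label{small}
\sup_{\theta\in\Theta}\E_\theta\big(\hat T-T(\theta)\big)^2\le Cd^{-\delta/2}\ell^4\log d .
\end{equation}

\emph{Producing the observations.} We use the rejection kernels and the Gaussian cloning of \cite{MW,BBH}. Let $\varphi$ be the standard normal density, $t=4\sqrt{\log d}$ and $\mu=1/(2t)$. Let $f_1$ be the density of $\mathcal N(\mu,1)$ conditioned on $(-\infty,t]$. For large $d$, it is within $d^{-4}$ of $\mathcal N(\mu,1)$ in total variation and $f_1\le2\varphi$. So $f_0=2\varphi-f_1$ is also a density. Both can be sampled by rejection in polynomial time, to polynomially many digits and with exponentially small error.

For each vertex $i\ne v$, draw $z_i$ from $f_1$ if $i$ is adjacent to $v$, and from $f_0$ otherwise. Condition on $\mathcal K$, $A_0$ and $A$. If $v\notin\mathcal K$, then $z$ is standard normal. If $v\in\mathcal K$, its law is within $d^{-3}$ of $\mathcal N(\mu\mathbf 1_{\mathcal K\setminus v},\mathrm{Id})$.

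Let $J=\lceil C_0\log d\rceil$, where $C_0$ is a large constant. Combine $z$ with $J-1$ new standard normal vectors by an orthogonal $J\times J$ matrix whose first column is constant. Up to the same error in total variation, this gives $J$ independent observations from \eqref{model}. Their mean is $\theta=0$ if $v\notin\mathcal K$, and $\theta=\mu J^{-1/2}\mathbf 1_{\mathcal K\setminus v}\in\Theta$ if $v\in\mathcal K$.

\emph{The test.} We have $T(\theta)=0$ in the first case. In the second case,
$$
T(\theta)=\lambda:=\mu^2(\ell-1)(\ell-2)/J\ge c\,\ell^2/\log^2d .
$$
By \eqref{small} and Chebyshev's inequality, each of the $J$ runs of $\hat T$ has error smaller than $\lambda/2$ with probability at least $3/4$, for large $d$. Declare that $v\in\mathcal K$ if the median of the runs exceeds $\lambda/2$. The probability that $\mathcal E_v$ holds and this decision is wrong is $O(d^{-3})$. A union bound over $v$ shows that $\mathcal K$ is recovered with probability tending to one, contrary to (PC). \qed

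\section{Proofs of the upper bounds}\label{sec:upper}

We keep $\sigma=1$ and write $\omega=\hat\theta-\theta$ for $\theta\in B_0(s)$. The vector $\hat\theta$ is a nearest point to $y$ in $B_0(s)$, so $\|\omega\|^2\le2\la\xi,\omega\ra$. Since $\omega\in B_0(2s)$, it follows that $\|\omega\|\le2\sqrt{2s}\max_i|\xi_i|$. Hence
\begin{equation}\label{omega}
\E\|\omega\|^4\le C(s\log d)^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{th:eff}}

Here $m=s$. If $s>\sqrt d$, Theorem~\ref{th:quad} gives $V_T^*(\Theta)\le C(1+d^2/s^3)R_T^*(\Theta)$, and $1+d^2/s^3\le2\,\Pi(s,d)$. Now let $s\le\sqrt d$, so that $\Pi(s,d)=s$. Define
$$
g=\max\big\{\la\nabla T(\theta),e\ra:\ \theta\in\Theta,\ e\in B_0(2s),\ \|e\|=1\big\}.
$$
For a unit vector $e\in B_0(s)$ we have $4\kappa Ae=\nabla T(\kappa e)-\nabla T(-\kappa e)$. Splitting $\omega$ into two $s$-sparse parts gives $|\omega^\top A\omega|\le g\|\omega\|^2/\kappa$. Since $T(\hat\theta)-T(\theta)=\la\nabla T(\theta),\omega\ra+\omega^\top A\omega$, the bound \eqref{omega} and $\kappa^2\ge s$ yield
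\begin{equation}\label{plug}
\sup_{\theta\in\Theta}\E_\theta\big(T(\hat\theta)-T(\theta)\big)^2\le Cg^2s\log^2d .
\end{equation}
It remains to check that $R_T^*(\Theta)\ge cg^2$. Let $\theta_0\in\Theta'$ and let $e$ be a unit vector in $B_0(\lfloor s/4\rfloor)$. The points $\theta_0\pm e$ belong to $\Theta$. The Kullback--Leibler divergence between their laws is $2$, and the values of $T$ at these points differ by $2\la\nabla T(\theta_0),e\ra$. The two-point bound \cite[Theorem~2.2]{Tsy} gives $R_T^*(\Theta)\ge c\la\nabla T(\theta_0),e\ra^2$. We conclude by \eqref{affine}, since a unit vector in $B_0(2s)$ is a sum of at most $16$ vectors in $B_0(\lfloor s/4\rfloor)$ of norm at most one. \qed

\subsection{Proof of the upper bound in Theorem~\ref{th:random}}

We work on the event of Lemma~\ref{lem:signs}. On it, $\|A\|_\op\le C\sqrt{d\log d}$ and $g\le C\kappa\sqrt{s\log d}$.

\emph{Case $s\le\sqrt d$.} By \eqref{plug}, the risk of $T(\hat\theta)$ is at most $C\kappa^2s^2\log^3d$.

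\emph{Case $s\ge d^{2/3}$.} The risk of $\hat U$ is at most $4\kappa^2\|A\|_\op^2+2d^2\le C\kappa^2d\log d+2d^2$.

\emph{Case $\sqrt d<s<d^{2/3}$.} Let $\xi'$ be an independent standard normal vector. Then $y'=y+\xi'$ and $y''=y-\xi'$ are independent, with mean $\theta$ and noise level $\sqrt2$. Compute $\hat\theta$ from $y'$, so that \eqref{omega} still holds, and set $\hat T=2\hat\theta^\top Ay''-\hat\theta^\top A\hat\theta$. Then
$$
\hat T-T(\theta)=2\hat\theta^\top A(y''-\theta)-\omega^\top A\omega .
$$
The risk is at most
$$
Cd\log d\;\E\|\hat\theta\|^2+Cs\log d\;\E\|\omega\|^4\le C\big(\kappa^2d\log^2d+s^3\log^3d\big).
$$
Averaging $\hat T$ over $\xi'$ does not increase it. \qed

\section{Appendix: Auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
Let $f\in C_b^\infty$ and $\Gamma(\alpha,\beta)=\E f(X_\alpha+X'_\beta)$. Conditioning on $X'_\beta$ shows that $\Gamma$ is absolutely continuous in $\alpha$, with derivative
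$$
\Gamma_1(\alpha,\beta)=\E\big[K_\alpha(\nabla)f(X_\alpha+X'_\beta)\big].
$$
The function $x\mapsto\E[K_\alpha(\nabla)f(X_\alpha+x)]$ belongs to $C_b^\infty$, with bounds that do not depend on $\alpha$. Hence $\Gamma_1(\alpha,\cdot)$ is absolutely continuous, with bounded derivative
$$
\Gamma_{12}(\alpha,\beta)=\E\big[(K_\alpha\otimes K'_\beta)(\nabla)f(X_\alpha+X'_\beta)\big].
$$
The same holds with the two arguments exchanged.

For (i), divide $[t,t']$ into intervals of length $\tau$ and move one argument of $\Gamma$ at a time. Since $\Gamma_{12}$ is bounded, $\Gamma(t',t')-\Gamma(t,t)$ differs by $O(\tau)$ from $\int_t^{t'}(\Gamma_1+\Gamma_2)(z,z)\,dz$. Let $\tau\to0$.

For (ii), we use Price's identity \cite{Price}: the density $\phi_t$ of $(\alpha_t,\beta_t)$ satisfies $\partial_t\phi_t=\gamma^2\partial_\alpha\partial_\beta\phi_t$. Two integrations by parts give $\frac d{dt}\E\,\Gamma(\alpha_t,\beta_t)=\gamma^2\E\,\Gamma_{12}(\alpha_t,\beta_t)$.
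\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
For $I=(i_1,\dots,i_j)$, the entry $D_If(u)$ is an average of values $\partial_If(u+z)$ with $\|z\|\le jb$. By Taylor's formula,
$$
|D_If(u)-\partial_If(u)|\le\sum_{n\ge1}\frac{(jb)^n}{n!}\|\nabla^n\partial_If(u)\| .
$$
Take the $\ell_2$ norm over $I$. By Minkowski's inequality and $\|\nabla^{n+j}f(u)\|\le\sqrt{(n+j)!}\,[f]_u$, the lemma holds with $C_j=\sum_{n\ge1}j^n\sqrt{(n+j)!}/n!<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
First let $d=1$, and let $n_0$ be an integer nearest to $x$. Then $p_x\ge\varphi(\cdot-n_0)/2$. Moreover,
$$
p_{x'}-p_x=\sum_{|n-n_0|\le2}\nu_n\,\varphi(\cdot-n),\qquad |\nu_n|\le|x'-x| .
$$
Since $\int\varphi(\cdot-n)^2/\varphi(\cdot-n_0)=e^{(n-n_0)^2}$, we get $\chi^2(p_{x'},p_x)\le C(x'-x)^2$. In general the densities are products, so $1+\chi^2(p_{x'},p_x)\le\exp(C\|x'-x\|^2)$.
\end{proof}

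\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Assume that $w\ne0$. Let $\tau=\min(1,n/\sqrt d)/2$, $x=\tau w/\|w\|$ and $u=\bar x$. Then $u_i\in\{0,\mathrm{sign}\,w_i\}$ and $\E\|u\|_0=\|x\|_1\le n/2$. The event $\mathcal E=\{\|u\|_0\le n\}$ has probability at least $1/2$. By independence and Markov's inequality, $\E[|u_i|\mathbf 1_{\mathcal E}]\ge|x_i|/2$.

Take as prior the law of $u$ given $\mathcal E$. Under it, $\la w,u\ra$ has mean at least $\tau\|w\|/2$, and the density $p$ of the data satisfies $p\le2p_x$. By Lemma~\ref{lem:round}, $\int p^2/p_0\le C$. The estimator has second moment at most $R$ under $p_0$, so its mean under $p$ is at most $\sqrt{CR}$. Its bias is at most $\sqrt R$. Hence $\tau\|w\|/2\le\sqrt R+\sqrt{CR}$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $d\ge2$. Let $A$ be a symmetric tensor of order $k$ whose entries with $i_1<\dots<i_k$ are independent random signs, and whose entries with a repeated index are zero. With probability at least $1-1/d$, for all $j\ge1$ and all unit vectors $v_1,\dots,v_k$ with at most $j$ non-zero entries,
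$$
|\la A,v_1\otimes\dots\otimes v_k\ra|\le C_k\sqrt{j\log d}.
$$
\end{lemma}

\begin{proof}
We may take $j\le d$. For fixed unit vectors, the scalar product is a sum of independent signs whose squared coefficients add up to at most $k!$. By Hoeffding's inequality, it exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2k!)}$. There are at most $d^{jk}$ choices of the $k$ supports. For each choice, take $1/(2k)$-nets of the $k$ unit spheres, each of cardinality at most $(5k)^j$. The maximum over the spheres is at most twice the maximum over the nets. A union bound over the nets, the supports and $j$ gives the result.
\end{proof}

\end{document}
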